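\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\bu}{\mathbf u}
\newcommand{\bF}{\mathbf F}
\newcommand{\bm}{\mathbf m}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[2]{\par\medskip\noindent\underline{Step \##1} --- #2.}

\begin{document}

\title[Small-data blow-up in flocking hydrodynamics]
{Small-data blow-up in two-dimensional flocking hydrodynamics\\
and the range of validity of critical thresholds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{92D25, 35Q35, 35B44}
\keywords{flocking, alignment, hydrodynamics, blow-up, critical thresholds.}

\begin{abstract}
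In one space dimension, global regularity of the Euler alignment system is decided by a pointwise critical threshold, whatever the range of the influence function. We prove that no such threshold exists in higher dimensions. For every smooth, radially decreasing, compactly supported influence function and every $n\ge2$, the uniform flock admits velocity perturbations, arbitrarily small in any $C^k$ norm, which blow up in finite time. We then ask how much long-range communication is needed to restore a threshold. If the influence function decays like $|x|^{-\beta}$ with $n<\beta<n+1$, we prove global regularity near the uniform flock under a sharp spectral condition, independently of the size of the flock. The exponent $n+1$ is optimal for $n\ge3$: when $\beta>n+1$, arbitrarily $C^1$-small data again blow up.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Flocking hydrodynamics with short-range alignment}

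We are concerned with the Euler alignment system for a density $\rho$ and a velocity field $\bu$,
\begin{equation}\label{EA}
\left\{\begin{aligned}
&\rho_t+\nabla\cdot(\rho\bu)=0,\\
&\bu_t+\bu\cdot\nabla\bu=\int\phi(x-y)\big(\bu(y,t)-\bu(x,t)\big)\rho(y,t)\,dy,
\end{aligned}\right.\qquad (x,t)\in\R^n\times\R_+ .
\end{equation}
It describes a large crowd of Cucker--Smale agents \cite{CS2007,HT2008}. Throughout, the influence function $\phi\ge0$ is smooth, radial and non-increasing, and $\int\phi=1$. It is either compactly supported or has an algebraic tail as in \eqref{tail} below. The simplest solution is the \emph{uniform flock} $(\rho,\bu)\equiv(1,0)$, in which every agent aligns with its neighbors at the rate $\phi*\rho=1$.

\subsection{Critical thresholds}
Alignment competes with the steepening caused by transport. Tadmor and Tan \cite{TT2014} described the outcome in terms of critical thresholds on the initial data. For $n=1$ the answer is complete: by Carrillo, Choi, Tadmor and Tan \cite{CCTT2016}, the solution is globally smooth if and only if
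\begin{equation}\label{CT1D}
\partial_xu_0+\phi*\rho_0\ge0 .
\end{equation}
This condition does not involve the size of the flock or the tail of $\phi$. Lear and Shvydkoy \cite{LS2022} extended it to unidirectional flows.

For general two-dimensional flows, He and Tadmor \cite{HT2017} obtained global regularity from three conditions: $\operatorname{div}\bu_0+\phi*\rho_0\ge0$, a bound on the spectral gap of the symmetric part of $\nabla\bu_0$, and a bound on the variation of $\bu_0$. The last two are measured against $m_0\phi(D_\infty)$, where $m_0$ is the mass and $D_\infty$ bounds the diameter of the flock. They are therefore useful only when all agents communicate directly. Tadmor \cite{Ta2021,Ta2025} found a threshold in every dimension, assuming that $\phi*\rho$ stays bounded from below \emph{for all time}. See also the large-coupling result of \cite{CCT2026}. In the opposite direction, the blow-up criteria of \cite{TT2014} and of Choi and Tadmor \cite{CT2026} require an initial compression which exceeds the alignment rate.

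This leaves open the basic question for a flock which is much larger than the range of communication. Is there any multi-dimensional counterpart of \eqref{CT1D}? At the very least, is the solution global if $\bu_0$ and $\nabla\bu_0$ are small compared with $\phi*\rho_0$?

\subsection{The role of the tail}
Our main result, Theorem \ref{thm:main}, answers both questions in the negative, for every compactly supported $\phi$ and every $n\ge2$. Thus the dependence of the known multi-dimensional conditions on global features of the flock cannot be removed.

In Section \ref{sec:tail} we consider $\phi\sim|x|^{-\beta}$. A threshold which is independent of the size of the flock does exist for $n<\beta<n+1$ (Theorem \ref{thm:reg}). It does not exist for $\beta>n+1$ and $n\ge3$ (Theorem \ref{thm:thin}). We do not settle the borderline $\beta=n+1$, nor the case of algebraic tails with $\beta>3$ in the plane.

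\subsection{Particle paths}
As in \cite{CCT2026,CT2026}, we work with the Lagrangian form of \eqref{EA},
\begin{equation}\label{Lag}
\dot X(a)=V(a),\qquad \dot V(a)=\int\phi\big(X(a)-X(b)\big)\big(V(b)-V(a)\big)\rho_0(b)\,db,
\end{equation}
with $(X,V)=(a,\bu_0(a))$ at $t=0$. For bounded $\rho_0\ge0$ and $\bu_0$, this is a locally Lipschitz ODE for the bounded functions $(X-a,V)$. The maximum principle $|V|\le|\bu_0|_\infty$ makes its solution global. Let $\rho$ and $\rho\bu$ denote the images of $\rho_0$ and $\rho_0V$ under $X$, and set $h=\phi*\rho$, $\bm=\phi*(\rho\bu)$. These fields are smooth in $x$, and $\dot V=\bm(X)-h(X)V$. Hence $\bF=\nabla_aX$ satisfies
\begin{equation}\label{Feq}
\ddot\bF+h\dot\bF=R\bF,\qquad
R=\int\big(V(b)-V(a)\big)\otimes\nabla\phi\big(X(a)-X(b)\big)\rho_0(b)\,db .
\end{equation}
For smooth data with bounded $\nabla\bu_0$, a classical solution of \eqref{EA} with Lipschitz velocity exists exactly as long as $\inf_a\det\bF>0$. Along particle paths it obeys $\rho=\rho_0/\det\bF$ and $\nabla\bu=\dot\bF\bF^{-1}$. To prove breakdown it therefore suffices to find one label and one time at which $\det\bF\le0$. If $\rho_0\equiv1$, then $|\rho(\cdot,t)|_\infty\to\infty$ at the time of breakdown.

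\section{Finite horizon alignment: blow-up from small data}\label{sec:main}

Recall that for $n=1$ and $\rho_0\equiv1$, every velocity field with $|\partial_xu_0|\le1$ remains smooth for all time. Two dimensions are different.

\begin{thm}[No critical threshold for finite horizon alignment]\label{thm:main}
Let $n\ge2$ and let $\phi$ be compactly supported. For every $\eps>0$ and $k\in\mathbb N$ there exists $\bu_0\in C_c^\infty(\R^n;\R^n)$ with
\[
\|\bu_0\|_{C^k}\le\eps
\]
such that the classical solution of \eqref{EA} with data $(1,\bu_0)$ has a finite lifespan $T_*$, and $|\rho(\cdot,t)|_\infty\to\infty$ as $t\uparrow T_*$.
\end{thm}

We make three comments before giving the proof.

\begin{rmk}[on thresholds]
The divergence, vorticity, spectral gap and variation of $\bu_0$ are all $O(\eps)$, while $\rho_0=\phi*\rho_0\equiv1$. So no class of globally regular data contains a $C^k$ neighborhood of the uniform flock. The data have large support, and we do not claim that they are small in $L^2$.
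\end{rmk}

\begin{rmk}[on finite and periodic flocks]
The proof gives breakdown for all smooth data with $0\le\rho_0\le1$ and $|\bu_0|\le1$ which agree with ours on a certain large ball. This includes compactly supported densities, as well as $\rho_0\equiv1$ on every sufficiently large torus. It also shows that the globally regular unidirectional datum $W(x_1)\mathbf e_1$ of Step \#2 is a $C^k$ limit of data which blow up. This is in contrast with the stability of unidirectional flocks under long-range communication \cite{LS2022}.
\end{rmk}

\begin{rmk}[on the mechanism]
A weak planar expansion splits the flock in two, leaving a very light fluid in the gap. A still weaker shear $\Omega x_2\mathbf e_1$ slowly turns the gap, so that tangential velocity acts as a normal force, much like a Coriolis force. Tangential velocity is stored far away and diffuses to the walls of the gap, where it grows steeply at a prescribed late time. It then drives the walls together faster than the light fluid can be compressed without crossing of particle paths.
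\end{rmk}

\begin{proof}[Proof of Theorem \ref{thm:main}]
After rescaling $x$ and $\bu$, the support of $\phi$ is the closed unit ball. The marginal $\varphi(s)=\int\phi(s,x')\,dx'$ is even, non-increasing on $\R_+$, and positive exactly on $(-1,1)$. For $\ell\ge1$ put
\[
\varphi_\ell(s)=\frac1\ell\varphi\Big(\frac s\ell\Big),\qquad
\Phi_\ell(s)=\int_s^\infty\varphi_\ell,\qquad
G_\ell(s)=\int_{|s|}^\infty\Phi_\ell,\qquad
\sigma=\int_0^\infty s\,\Phi_1(s)\,ds .
\]
Then $\Phi_\ell(-s)=1-\Phi_\ell(s)$, the function $\Phi_\ell$ is convex on $\R_+$, and $\int G_\ell=2\sigma\ell^2$. Moreover, for any continuous $z$,
\begin{equation}\label{Gid}
\iint_{b<a<c}\varphi_\ell(c-b)\big(z(c)-z(b)\big)\,db\,dc=(G_\ell*z)'(a).
\end{equation}
Primes denote derivatives in the scalar label $a$. The proof has seven steps.

\step{1}{an exact reduction to one dimension}
Consider $\rho_0\equiv1$ and the unbounded velocity field
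\begin{equation}\label{ubar}
\bar\bu_0(x)=\big(U_0(x_1)+\Omega x_2\big)\mathbf e_1+v_0(x_1)\mathbf e_2 .
\end{equation}
We look for a solution $\bar X$ of \eqref{Lag} which leaves the last $n-2$ coordinates fixed and whose first two coordinates are $P(a_1,t)+a_2\tau(t)$, where $\tau=(\Omega t,1)$. Write $a$ for $a_1$ and set
\[
\ell=|\tau|,\qquad \xi=P_1-\Omega tP_2,\qquad U=\dot\xi,\qquad v=\dot P_2,\qquad F=\xi'=\det\nabla\bar X .
\]
Let $\Delta=P(a)-P(b)$. In \eqref{Lag}, integrate first over the labels $b_2,\dots,b_n$. Since $\phi$ is radial, its integral is $\varphi_\ell(\xi(a)-\xi(b))$, and the mean of $b_2-a_2$ with respect to this weight is $\Delta\cdot\tau/\ell^2$. So \eqref{Lag} is equivalent to
\[
\ddot P(a)=\int\varphi_\ell\big(\xi(a)-\xi(b)\big)\Big(-\dot\Delta+\frac{\Delta\cdot\tau}{\ell^2}\,\dot\tau\Big)db .
\]
In terms of the operator $\cL z(a)=\int\varphi_\ell(\xi(a)-\xi(b))(z(b)-z(a))\,db$, this reads
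\begin{equation}\label{red}
\dot v=\cL v,\qquad \dot U=\cL U-2\Omega v+r,\qquad
r(a)=\frac{\dot\ell}{\ell}\int\varphi_\ell\big(\xi(a)-\xi(b)\big)\big(\xi(a)-\xi(b)\big)db,
\end{equation}
with $(\xi,U,v)=(a,U_0,v_0)$ at $t=0$ and $\dot\ell/\ell=\Omega^2t/\ell^2$. Introduce the \emph{stress} and the \emph{impulse}
\[
\Sigma(a,t)=\iint_{b<a<c}\Phi_\ell\big(\xi(c)-\xi(b)\big)\,db\,dc,\qquad I(a,t)=2\Omega\int_0^tv(a,t')\,dt' .
\]
We have $\Sigma(\cdot,0)\equiv\sigma$ and
\begin{equation}\label{Sprime}
\Sigma'(a)=\int_a^\infty\Phi_\ell\big(\xi(b)-\xi(a)\big)db-\int_{-\infty}^a\Phi_\ell\big(\xi(a)-\xi(b)\big)db .
\end{equation}
Differentiation gives $\partial_t\Sigma'=-\cL U-r$ and $\Sigma''=hF-1$. Therefore
\begin{equation}\label{first}
U=U_0-I-\Sigma',\qquad\qquad \dot F+hF=1+U_0'-I' .
\end{equation}
For $\Omega=0$ this is the known first-order form of the one-dimensional dynamics \cite{Le2020}, from which \eqref{CT1D} can be read off. We shall use the extra term $I$ to make $F$ vanish.

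\step{2}{the data}
\emph{A marginal expansion.} Fix a smooth convex function $m$ with $m(x)=e^x$ for $x\le-1$ and $m'(x)=1$ for $x\ge1$. For small $\gamma>0$ let $M(x)=\gamma^{-1}m(\gamma x)$ and $\xi_*=M^{-1}:(0,\infty)\to\R$. Define
\[
W(a)=(\varphi*M-M)(\xi_*(a)),\qquad a>0,
\]
and extend $W$ as an odd function. By convexity $W\ge0$ on $\R_+$. It has compact support, and
\[
W(a)=qa\quad\text{for }|a|\le1,\qquad q=\int\varphi(s)(e^{\gamma s}-1)\,ds>0 .
\]
By Taylor's formula, $W(a)=\gamma W_\gamma(\gamma a)$ with $W_\gamma$ bounded in every $C^j$ as $\gamma\to0$. We may assume $k\ge1$, and we fix $\gamma$ so that $\|W\|_{C^k}\le\min\{\eps/2,1/8\}$. Integration by parts gives
\begin{equation}\label{static}
\int_0^\infty\Phi_\ell\big(\xi_*(b)-x\big)\,db=\varphi_\ell*M(x).
\end{equation}
Hence $W$ is the derivative of $\iint_{0<b<a<c}\Phi_1(\xi_*(c)-\xi_*(b))\,db\,dc$. This double integral tends to $0$ as $a\to0$ and equals $\sigma$ for large $a$. Thus
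\begin{equation}\label{marginal}
\int_0^\infty W\,da=\sigma .
\end{equation}

\emph{A delayed signal.} Let $\vartheta=q/100$ and $s_*=1+\vartheta$. We choose a smooth even function $g\ge1$, non-decreasing on $\R_+$ and constant near infinity, such that the solution of $\Theta_s=2\sigma\Theta_{yy}$, $\Theta(\cdot,0)=g$, satisfies
\begin{equation}\label{delay}
\int_0^{s_*}(1-s)\,\Theta(0,s)\,ds<0 .
\end{equation}
This is possible. Indeed, the initial value $\cosh(y/\sqrt{2\sigma\vartheta})$ gives $\Theta(0,s)=e^{s/\vartheta}$, for which the integral equals $-\vartheta-\vartheta^2$. By dominated convergence, it stays negative when the hyperbolic cosine is flattened sufficiently far out.

\emph{The large parameter.} Fix a smooth odd non-decreasing function $\chi_0$ equal to $1$ on $[1,\infty)$. For large $T$ set
\begin{equation}\label{param}
\delta=T^{-2/3},\quad \Omega=\frac{\delta\log T}{T},\quad
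\theta_0(a)=\chi_0(a)\,g\Big(\frac a{\sqrt T}\Big),\quad
U_0=W+2\delta\theta_0,\quad v_0=\frac{\theta_0}{\log T}.
\end{equation}
From now on, constants may depend on $\phi,\gamma,g$ but not on $T$, and $o(\cdot)$ refers to $T\to\infty$. Let $\theta=v\log T$ and $\zeta=\xi-a$. Then
\[
\dot\theta=\cL\theta,\qquad I=\frac{2\delta}T\int_0^t\theta\,dt',\qquad
\ell-1=O(\Omega^2T^2)=o(1/T)\quad\text{for }t\le4T.
\]
System \eqref{red} is an ODE for the bounded functions $(\zeta,U,\theta)$, and $|r|\le C\Omega^2T(1+|\zeta|_\infty)$. Since $\Omega^2T^3\to0$, the maximum principle shows that it has a solution on $[0,4T]$ with $|\theta|\le\max g$ and $|U|\le1/2$. This solution is smooth and odd in $a$. Note also that $|U_0'|\le1/2$.

Let $t_*$ be the supremum of the times $t\le3T$ up to which $\inf_aF>0$. In Steps \#3--\#6 we prove that
\begin{equation}\label{goal}
\inf_aF(a,t_*)=0\qquad\text{for all large }T .
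\end{equation}

\step{3}{a priori bounds on $[0,t_*]$}
On this interval $\xi$ is non-decreasing in $a$. Differentiating $\dot\theta=\cL\theta$ we get
\begin{equation}\label{thetaprime}
\partial_t\theta'(a)+h\theta'(a)=F(a)\int\varphi_\ell'\big(\xi(a)-\xi(b)\big)\big(\theta(b)-\theta(a)\big)db .
\end{equation}
The right side is a positivity preserving linear operator applied to $\theta'$. Hence $\theta$ remains non-decreasing in $a$. In particular $\theta,I,\dot I\ge0$ for $a\ge0$.

We claim that $\Sigma\le3\sigma$. By continuity we may assume this bound and then improve it. If an interval of length $1/2$ contains $\xi(b)$ for a set of labels $b$ of measure $\mu$, then $\Sigma\ge\Phi_1(1/2)\mu^2/4$ at their median. So there is a constant $N\ge2$ such that
\begin{equation}\label{mass}
\xi(a+N)\ge\xi(a)+2\qquad\text{for all }a,
\end{equation}
and only labels within distance $N$ of each other interact.

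The data $U_0,\theta_0$ are constant for $a\ge C\sqrt T$. Compare $(\zeta,U,\theta)$ with the $a$-independent solution of \eqref{red} having these constant data, for which $\theta=\max g$ and $U=2\delta(1-t/T)\max g$. By \eqref{mass}, the size $d(a,t)$ of the difference obeys $\dot d(a)\le C\sup_{|b-a|\le N}d(b)$. Hence $d\le e^{CT-a}$. The same bound follows for $r$ and $\Sigma-\ell^2\sigma$, and by \eqref{first} and \eqref{thetaprime} for $F-1$. In particular,
\begin{equation}\label{rbound}
|r|_\infty\le C\Omega^2T,\qquad |r|_1\le C\Omega^2T^2 .
\end{equation}

Next, $\dot\theta=J'$ with the flux
\[
J(a,t)=\iint_{b<a<c}\varphi_\ell\big(\xi(c)-\xi(b)\big)\big(\theta(c)-\theta(b)\big)\,db\,dc .
\]
We have $0\le J(a)\le C(\theta(a+N)-\theta(a-N))$, so $\int J\,da\le C$. The non-negative function $a\mapsto\int_0^tJ\,dt'$ thus has integral at most $Ct$, and its derivative $\theta-\theta_0$ is bounded. It follows that
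\begin{equation}\label{flux}
\int_0^tJ(a,t')\,dt'\le C\sqrt t\qquad\text{for all }a .
\end{equation}

The choice \eqref{param} was made for the sake of the decomposition
\begin{equation}\label{wdef}
U=w+2\delta\Big(1-\frac tT\Big)\theta,\qquad\text{where}\quad \dot w=\cL w+r,\quad w(\cdot,0)=W .
\end{equation}
Write $w=w^0+w^1$, where $\dot w^0=\cL w^0$ and $w^0(\cdot,0)=W$. The evolution generated by $\cL$ contracts $L^1$ and $L^\infty$. It also preserves the class of odd functions which are non-negative on $\R_+$, because $\varphi_\ell(\xi(a)-\xi(b))\ge\varphi_\ell(\xi(a)+\xi(b))$ for $a,b>0$. So \eqref{marginal} and \eqref{rbound} give
\begin{equation}\label{wbound}
w^0\ge0\ \text{ on }\R_+,\qquad \int_0^\infty w^0\,da\le\sigma,\qquad
|w^1|_\infty=o(1/T),\qquad |w^1|_1=o(\delta\sqrt T).
\end{equation}
For the last bound, note that $\Omega^2T^3=T^{-1/3}\log^2T$ and $\delta\sqrt T=T^{-1/6}$. Consequently
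\begin{equation}\label{outward}
U\ge(T-t)\dot I-o(1/T)\qquad\text{for }a\ge0 .
\end{equation}

Finally, \eqref{first} and \eqref{wdef} give $\Sigma'=W-w-2\delta\int_0^t(1-t'/T)J'\,dt'$. Integrating over $(a,\infty)$,
\begin{equation}\label{stress}
\Sigma(a,t)=\ell^2\sigma+\int_a^\infty(w-W)\,db-2\delta\int_0^t\Big(1-\frac{t'}T\Big)J(a,t')\,dt' .
\end{equation}
Since $\Sigma$ is even, \eqref{flux} and \eqref{wbound} yield $\Sigma\le2\sigma+o(1)$. This proves the claim, and with it all the bounds of this step.

\medskip
Suppose now that \eqref{goal} fails for a sequence $T\to\infty$. Then $t_*=3T$ and $F>0$ on $[0,3T]$. Steps \#4--\#6 derive a contradiction.

\step{4}{a gap opens and cannot close quickly}
Let $t_1=T^{3/4}$. We shall show that
\begin{equation}\label{gap}
\xi(2\delta,t)\ge2\qquad\text{for }t_1\le t\le s_*T .
\end{equation}

\emph{Opening.} Let $s_0=q/(8\max g)$, so that $I\le q\delta/4$ for $t\le s_0T$. Choose $C_0$ with $\xi_*(a)\le a+C_0-1$ for all $a>0$. We claim that
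\begin{equation}\label{barrier}
\xi(a,t)>\xi_*(a-\delta)-C_0+\tfrac12q\delta t\qquad\text{for }a>\delta,\ t\le s_0T .
\end{equation}
It holds at $t=0$. It cannot first fail as $a\downarrow\delta$, where the right side tends to $-\infty$, nor as $a\to\infty$, where $U\ge\delta$. At a first contact, at a label $a$, we have $U(a)\le q\delta/2$ and $\xi(b)-\xi(a)\ge\xi_*(b-\delta)-\xi_*(a-\delta)$ for all $b>\delta$. Drop the labels $b<0$ in \eqref{Sprime} and use \eqref{static}:
\[
\Sigma'(a)\le\int_0^\infty\Phi_\ell\big(\xi(b)-\xi(a)\big)db-a
\le\delta+\varphi_\ell*M\big(\xi_*(a-\delta)\big)-a=W(a-\delta)+O(\ell-1).
\]
Now $W(a)-W(a-\delta)+2\delta\theta_0(a)\ge q\delta$, as one checks separately for $a\le1$ and $a\ge1$. So \eqref{first} gives $U(a)\ge\frac34q\delta-o(\delta)$, a contradiction. This proves \eqref{barrier}.

Thus $\xi(2\delta,t)\ge q\delta t/2-C\log T$ for $t\le s_0T$. By \eqref{outward}, no label $a\ge0$ moves back by more than $o(1)$ before time $T$. This proves \eqref{gap} on $[t_1,T]$. It also shows that $\xi(2\delta,t)\ge c_0\delta T$ on $[T/4,T]$ for some $c_0>0$.

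\emph{A light particle travels far.} We claim that there is a label $\bar a\in[T^{-3/4},2\delta]$ with
\begin{equation}\label{light}
\xi(\bar a,T)\ge q\bar aT/10 .
\end{equation}
Take labels $a_j=(1+q/2)^ja_0$, $0\le j\le p$, with $a_p=2\delta$ and $T^{-3/4}\le a_0\le2T^{-3/4}$. Then $p\le C\log T$. If $I(a_j,T/2)\ge qa_j/4$ for some $j$, then \eqref{outward} gives
\[
\xi(a_j,T)\ge\int_0^TI(a_j,t)\,dt-o(1)\ge qa_jT/8-o(1),
\]
and we take $\bar a=a_j$.

Otherwise $I(a_j,t)\le qa_j/4$ for all $j$ and all $t\le T/2$. Whenever $\xi(a_{j+1})\ge\xi(a_j)+2$, formula \eqref{Sprime} gives $\Sigma'(a_j)\le\frac12(a_{j+1}-a_j)=qa_j/4$, and hence $U(a_j)\ge qa_j/2$. Consider $\mu(t)=\min_j\,(\xi(a_j,t)-2j)\ge-2p$ on $[T/4,T/2]$. As long as $\mu<c_0\delta T-2p$, every minimizing index has $j<p$ and $\xi(a_{j+1})\ge\xi(a_j)+2$. So $\mu$ grows at a rate of at least $qa_0/2$. Since $p\ll a_0T\ll\delta T$, we obtain $\xi(a_0,T/2)\ge qa_0T/8-2p$, and \eqref{light} holds with $\bar a=a_0$.

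\emph{It cannot be recalled in time.} Since $\Sigma'(0)=0$ and $\Sigma''\ge-1$, \eqref{first} gives $U(\bar a)\le2\bar a-I(\bar a)$. As $F>0$ up to time $3T$,
\[
0<\xi(\bar a,3T)\le\bar a+6\bar aT-T\,I(\bar a,2T),\qquad\text{so that}\qquad I(\bar a,2T)\le7\bar a .
\]
For $T\le t\le s_*T$, \eqref{outward} and \eqref{light} now yield
\[
\xi(2\delta,t)\ge\xi(\bar a,t)\ge\Big(\frac q{10}-7\vartheta\Big)\bar aT-o(1)\ge2 .
\]
This completes the proof of \eqref{gap}.

\step{5}{the bulk obeys the heat equation with an insulated wall}
By \eqref{gap}, for $t_1\le t\le s_*T$ only labels in $[-2\delta,2\delta]$ interact across $a=0$. So $\Sigma(0,t)+J(0,t)\le C\delta^2$ at these times, and with \eqref{flux},
\begin{equation}\label{insul}
\int_0^{s_*T}J(0,t)\,dt\le C\sqrt{t_1}+C\delta^2T=o(\sqrt T).
\end{equation}
Evaluate \eqref{stress} at $a=0$. The leading terms cancel by \eqref{marginal}, and we find $\int_0^\infty w\,da=o(\delta\sqrt T)$. By \eqref{wbound}, $|w|_1=o(\delta\sqrt T)$ uniformly on $[t_1,s_*T]$. Since $|w|_1\le C$ at earlier times and $t_1=o(\delta T^{3/2})$, we conclude that
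\begin{equation}\label{wsmall}
\int_0^{s_*T}|w|_1\,dt=o(\delta T^{3/2}).
\end{equation}
Returning to \eqref{stress}, we also have
\begin{equation}\label{stress2}
\Sigma(a,t)=\ell^2\sigma-\int_a^\infty W\,db+O(\delta\sqrt T)\qquad\text{for }a\ge0,\ t_1\le t\le s_*T .
\end{equation}

We claim that the density in the bulk is asymptotically uniform:
\begin{equation}\label{uniform}
\xi(a+b,t)-\xi(a,t)\to b\quad\text{uniformly for } a\ge T^{1/4},\ |b|\le N,\ t_1\le t\le s_*T .
\end{equation}
Take any sequence of such $(a,t)$, and consider the functions $b\mapsto\xi(a+b,t)-\xi(a,t)$. By \eqref{stress2} their stresses converge locally uniformly to $\sigma$. If $\xi$ increases by $2$ across a label interval of length $2\eta$, then \eqref{mass} gives $\Sigma\le2N\eta$ at its midpoint. So these functions are locally bounded. By Helly's theorem, a subsequence converges pointwise to a non-decreasing function $\tilde\xi$ with $\tilde\xi(0)=0$. It satisfies \eqref{mass}, and its stress, computed with $\ell=1$, is identically $\sigma$.

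Let $H$ be the generalized inverse of $\tilde\xi$. It has at most linear growth by \eqref{mass}. The vanishing of \eqref{Sprime} says that $(\varphi*H)(\tilde\xi(b))=b$ for a.e.\ $b$. Since $\varphi*H$ is non-decreasing, it follows that $\varphi*H=H$. The Fourier transform of $\varphi$ equals $1$ only at the origin, so $H$ is a polynomial, hence affine. Thus $\tilde\xi(b)=\lambda b$ for some $\lambda>0$. Its stress is $\sigma/\lambda^2$, so $\lambda=1$. Monotone functions with a continuous limit converge locally uniformly, and \eqref{uniform} follows.

Now set $\bar\theta(y,s)=\theta(y\sqrt T,sT)$. Let $f(y,s)$ be smooth, even in $y$ and rapidly decreasing. Then
\[
\frac d{ds}\int_0^\infty\bar\theta f\,dy=\int_0^\infty\bar\theta f_s\,dy-\sqrt T\,J(0,sT)f(0,s)-\int_0^\infty J(a,sT)\,f_y\Big(\frac a{\sqrt T},s\Big)da .
\]
After integration in $s\le s_*$, the second term on the right is $o(1)$ by \eqref{insul}. In the third term we may replace $J$ by $(G_1*\theta)'$ at the cost of $o(1)$. Indeed, both are bounded by $C(\theta(a+N)-\theta(a-N))$, whose integral in $a$ is bounded. So the times $t\le t_1$ are negligible, and so are the labels $a\le T^{1/4}$, where $f_y=o(1)$. Elsewhere, \eqref{uniform} and \eqref{Gid} bound the difference by $o(1)(\theta(a+N)-\theta(a-N))$.

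An integration by parts then turns the third term into $2\sigma\int_0^\infty\bar\theta f_{yy}\,dy+o(1)$. Choosing $f$ to solve the backward heat equation $f_s+2\sigma f_{yy}=0$, we obtain
\begin{equation}\label{heat}
\int_0^\infty\bar\theta(y,s)\chi(y)\,dy\to\int_0^\infty\Theta(y,s)\chi(y)\,dy\qquad\text{for all }\chi\in C_c^\infty(0,\infty),\ s\le s_* .
\end{equation}

\step{6}{the two halves of the flock overlap}
Let $\chi\ge0$ be smooth, supported in $(0,y_0)$ with $y_0\le1$, and of unit integral. Consider the averaged displacement
\[
Z_T=\frac1{\delta T}\int\zeta(y\sqrt T,s_*T)\,\chi(y)\,dy .
\]
Integrate \eqref{wdef} in time. By \eqref{wsmall} and \eqref{heat},
\[
\lim_{T\to\infty}Z_T=2\int_0^{s_*}(1-s)\int\Theta(y,s)\chi(y)\,dy\,ds .
\]
By \eqref{delay}, this is less than a fixed negative constant for all small $y_0$.

On the other hand, the convexity of $\Phi_\ell$ on $\R_+$ and \eqref{Gid} give $\Sigma\ge\ell^2\sigma-(G_\ell*\zeta)'$. With \eqref{stress2}, we get $(G_\ell*\zeta)'\ge-C\delta\sqrt T$ on $\R_+$ at time $s_*T$. Since $G_\ell*\zeta$ is odd,
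\[
(G_\ell*\zeta)(y\sqrt T,s_*T)\ge-C\delta T\,y\qquad\text{for }y\ge0 .
\]
Integrate against $\chi$ and move the convolution onto $\chi$. We have $\int_0^{2\sqrt T}|\zeta|\,da\le C\delta T^{3/2}$ by \eqref{wdef} and \eqref{wsmall}, so the result is $2\sigma Z_T\ge-Cy_0-o(1)$, with $C$ independent of $y_0$ and $\chi$. For small $y_0$ this is a contradiction. We have proved \eqref{goal}.

\step{7}{truncation of the shear}
We first show that $F$ becomes negative by a definite amount. By the far-field bound of Step \#3, there is a label $a_*$ with $|a_*|\le CT$ such that $F=0$ and $\dot F\le0$ at $(a_*,t_*)$. There, \eqref{first} gives $I'\ge1+U_0'\ge1/2$. So $\theta'(a_*,t)\ge1$ at some earlier time. As $\partial_t\theta'\ge-h\theta'$ up to $t_*$, we have $\theta'(a_*,t_*)\ge e^{-CT}$.

Since $|U|\le1/2$, the mass per unit length remains bounded on $[0,t_*+1]$. On that interval \eqref{first} and \eqref{thetaprime} give $|F|+|\partial_t\theta'|\le e^{CT}$. Thus $\theta'(a_*,\cdot)$ retains half of its value for a further time $e^{-CT}$. During that time, $\dot F+hF\le-\frac{2\delta}T\int_{t_*}^t\theta'\,dt'$ at $a_*$. With a larger $C$, we conclude that
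\begin{equation}\label{neg}
F(a_*,t_2)\le-e^{-CT}\qquad\text{for some }t_2\le t_*+1 .
\end{equation}

Now put $L=T^{3/2}$, and let $\bu_0(x)=\chi_1(x/L)\bar\bu_0(x)$, where $\chi_1\in C_c^\infty(B_2)$ takes values in $[0,1]$ and equals $1$ on $B_1$. Since $\Omega L\to0$, \eqref{param} gives $\|\bu_0\|_{C^k}\le\|W\|_{C^k}+o(1)\le\eps$.

Let $(X,V)$ solve \eqref{Lag} with data $(1,\bu_0)$, or with any data satisfying $0\le\rho_0\le1$, $|\bu_0|\le1$ which agree with these on $B_L$. Let $(\bar X,\bar V)$ be the solution of Step \#1. We compare them on $[0,t_2]$ by a localized estimate of Dobrushin type \cite{Do1979}. Labels now range over $\R^n$ again. Because $|\bar V|\le1+\Omega|a|$, in both solutions the labels in $B_{L/2}$ interact only with labels in $B_L$, where all speeds are at most $2$. The labels outside $B_{L/2}$ stay outside $B_{2L/5}$. Moreover, the mass which $\bar X$ places in any ball of radius $3$ is bounded by a constant.

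Let $d=\min\{1,|X-\bar X|+|V-\bar V|\}$. If $a\in B_{L/2}$ and $d(a)<1$, then
\[
\dot d(a)\le Cd(a)+C\int_{B_L}\Big(\mathbf 1_{|X(b)-\bar X(a)|\le3}+\mathbf 1_{|\bar X(b)-\bar X(a)|\le3}\Big)d(b)\,db .
\]
To see this, note that the two integrands in \eqref{Lag} differ by at most $C(d(a)+d(b))$. If $d(b)<1$, they vanish unless $|\bar X(b)-\bar X(a)|\le3$, and such labels $b$ have bounded measure. If $d(b)=1$, then $d(a)\le d(b)$, and the integrands vanish unless one of the two indicators equals $1$. It follows that
\[
E(t)=\int_{B_{L/2}}\big(e^{-|X|}+e^{-|\bar X|}\big)d\,da
\]
satisfies $\dot E\le CE+e^{-L/3}$ and $E(0)=0$. Hence $E\le e^{CT-L/3}$.

Consequently, on $|x|\le CT$, the fields $h,\bm$ of the two solutions and their gradients differ by at most $e^{CT-L/3}$. Those of $\bar X$ are bounded in $C^2$ there. Gronwall's inequality, applied to the path issued from $a_*\mathbf e_1$ and then to \eqref{Feq}, gives $|\det\nabla X-\det\nabla\bar X|\le e^{CT-L/3}$ along that path. Since $L\gg T$, \eqref{neg} shows that $\det\nabla X(a_*\mathbf e_1,t_2)<0$. The theorem follows.
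\end{proof}

\section{Algebraic tails: the critical exponent $n+1$}\label{sec:tail}

We turn to influence functions such as the Cucker--Smale kernel $c\langle x\rangle^{-\beta}$, where $\langle x\rangle=(1+|x|^2)^{1/2}$. We assume that
\begin{equation}\label{tail}
C^{-1}\langle x\rangle^{-\beta}\le\phi(x)\le C\langle x\rangle^{-\beta},\qquad
|\nabla^j\phi(x)|\le C_j\langle x\rangle^{-\beta-1}\ \ (j\ge1),\qquad \beta>n .
\end{equation}
For $\beta<n+2$, alignment damps a disturbance of length $r\gg1$ at the rate $r^{n-\beta}$, while a bounded velocity deforms it at a rate $O(1/r)$. This suggests that the behavior changes at $\beta=n+1$.

\subsection{Global regularity for $\beta<n+1$}

\begin{thm}[Critical threshold independent of the size of the flock]\label{thm:reg}
Let $n\ge1$ and assume \eqref{tail} with $n<\beta<n+1$. Let $\mathcal K$ be a compact set of $n\times n$ matrices, none of which has a real eigenvalue $\le-1$. There exists $\delta=\delta(\phi,\mathcal K)>0$ such that all smooth data with
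\[
|\rho_0-1|_\infty\le\delta,\qquad|\bu_0|_\infty\le\delta,\qquad\nabla\bu_0(x)\in\mathcal K\ \text{ for all }x\in\R^n
\]
give rise to a global classical solution of \eqref{EA}. Its density remains bounded above and away from zero. With $\alpha=\beta-n$ and $\gamma=(1+\alpha)/2$, it aligns at the rate
\[
|\nabla\bu(\cdot,t)|_\infty\le C(1+t)^{-\gamma/\alpha}.
\]
\end{thm}

\begin{rmk}[on the threshold]
The spectral condition is the strict form of the one which is exact for constant kernels \cite{LT2002,CT2026}. It is sharp here as well. If $\nabla\bu_0$ takes a prescribed value with a simple real eigenvalue $<-1$, then Step \#1 below shows that $\det\bF$ changes sign once $\delta$ is small. No decay at infinity is assumed, so the theorem applies on every torus with the same $\delta$.
\end{rmk}

\begin{proof}
We propagate a modulus of continuity, in the manner of \cite{KNV2007,DKRT2018}, and estimate the alignment by reflection coupling \cite{LR1986}. The constants $C,c,r_0$ depend only on $\phi$. We choose $\kappa\le1$ small, then $\eta$ small, and finally $\delta$.

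\step{1}{the initial layer}
With $h=1$ and $R=0$, the solution of \eqref{Feq} is $\bF=\mathbb I+(1-e^{-t})\nabla\bu_0$. It is uniformly invertible for $\nabla\bu_0\in\mathcal K$, and $|\dot\bF\bF^{-1}|\le\eta/2$ at some time $t_0=t_0(\mathcal K,\eta)$. For the true solution, $|X-a|\le\delta t_0$ on $[0,t_0]$, so that $|h-1|+|R|\le C\delta(1+t_0)$ there. We can therefore choose $\delta$ with $2\delta(1+t_0)\le\eta$ such that the solution is classical on $[0,t_0]$ and $|\nabla\bu(\cdot,t_0)|\le\eta$.

From now on, time is counted from $t_0$, and $Y$ denotes the flow of $\bu$ starting at that time. Set
\[
\lambda(t)=(1+\kappa t)^{1/\alpha},\qquad\omega(r,t)=2\eta\min\{1,r/\lambda(t)\}^\gamma .
\]
Initially $|\bu(x)-\bu(y)|\le\frac12\omega(|x-y|,0)$. By continuity, it suffices to assume that
\begin{equation}\label{boot}
|\bu(x,t)-\bu(y,t)|\le\omega(|x-y|,t),\qquad
|\nabla\bu(\cdot,t)|_\infty+\int_0^t|\nabla\bu|_\infty\,dt'\le\sqrt\eta
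\end{equation}
on a finite time interval, and to improve both bounds strictly.

\step{2}{the velocity gradient}
Let $\tilde\rho$ be the image of $\rho_0$ under $Y$. By \eqref{boot}, $|\tilde\rho-1|\le C\sqrt\eta$ and $Y$ is $2$-Lipschitz. The true density is the image of $\rho_0$ under $Y\circ X(\cdot,t_0)$, a map which is within distance $\eta$ of $Y$. Hence, for any $f$,
\begin{equation}\label{weak}
\Big|\int f\,(\rho-\tilde\rho)\,dz\Big|\le C\eta\int\sup_{B_1(z)}|\nabla f|\,dz .
\end{equation}
In particular $h\ge3/4$, and $\rho$ has bounded mass in unit balls. By \eqref{tail} and \eqref{boot}, $|R|\le C\eta\lambda^{-\gamma}$. Along particle paths, $M=\nabla\bu$ satisfies $\dot M+M^2+hM=R$. Thus $\frac d{dt}|M|\le-\frac12|M|+C\eta\lambda^{-\gamma}$, and
\begin{equation}\label{grad}
|\nabla\bu(\cdot,t)|_\infty\le C\eta\lambda(t)^{-\gamma}.
\end{equation}
As $\gamma>\alpha$, the time integral of \eqref{grad} is at most $C\eta/\kappa$. This improves the second bound in \eqref{boot}.

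\step{3}{the modulus of continuity}
Let $w=\bu\cdot\mathbf e$ for a unit vector $\mathbf e$. For two particle paths $x(t),y(t)$, set $r=|x-y|$ and $Q=(w(x)-w(y))/\omega(r)$. Consider a time at which $Q\ge3/4$. Then $r<\lambda$, since $|\bu|\le\delta$. Also $r\ge r_0>0$, by \eqref{grad}. We have $\frac d{dt}(w(x)-w(y))=\cA[\rho]$, where
\[
\cA[\mu]=\int K(z)\mu(z)\,dz,\qquad K(z)=\phi(x-z)\big(w(z)-w(x)\big)-\phi(y-z)\big(w(z)-w(y)\big).
\]

Let $z^*$ be the reflection of $z$ which exchanges $x$ and $y$. Let $\Pi$ be the half-space of points closer to $x$, where $\phi(x-z)\ge\phi(y-z)$. Extending $\omega$ as an odd function, we find
\begin{align*}
\cA[1]+Q\omega(r)&=\int_\Pi\big(\phi(x-z)-\phi(y-z)\big)\big(w(z)-w(z^*)\big)dz\\
&\le\frac12\int\phi(z)\big(\omega(r+2z_1)+\omega(r-2z_1)\big)dz .
\end{align*}
By concavity, the last bracket is at most $2\omega(r)$ for $|z_1|\le r/2$, and at most $\omega(2r)\le2^\gamma\omega(r)$ otherwise. The lower bound in \eqref{tail} then gives
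\[
\cA[1]\le(1-Q-cr^{-\alpha})\,\omega(r).
\]

Next, $\int|K|\le Cr^{-\alpha}\omega(r)$. For $|z-x|\le3r$, this follows by bounding the two terms of $K$ separately, using $\omega(s)\le(s/r)^\gamma\omega(r)$ and $\gamma>\alpha$. For $|z-x|>3r$ it follows from
\[
|K(z)|\le Cr|z-x|^{-\beta-1}\omega(|z-x|)+\phi(y-z)\,\omega(r).
\]
Hence $|\cA[\tilde\rho-1]|\le C\sqrt\eta\,r^{-\alpha}\omega(r)$. By \eqref{weak} and \eqref{grad},
\[
|\cA[\rho-\tilde\rho]|\le C\eta^2\lambda^{-\gamma}\le C\eta\,r^{-\alpha}\omega(r).
\]
Finally, because $\alpha<1$ and $r_0\le r<\lambda$,
\[
\Big|\frac d{dt}\log\omega(r(t),t)\Big|\le\frac{2\delta}r+\frac{\dot\lambda}\lambda\le C(\eta+\kappa)r^{-\alpha}.
\]
For small $\kappa$ and $\eta$ we conclude that $\dot Q\le1-Q-\frac c2\lambda^{-\alpha}$ whenever $Q\ge3/4$. Therefore $Q\le\max\{3/4,\,1-\frac c2\lambda(t)^{-\alpha}\}$ up to time $t$. This improves the first bound in \eqref{boot}.

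So \eqref{boot} and \eqref{grad} hold for all time. The bounds on $\rho$ follow from the integrability of $|\nabla\bu|_\infty$.
\end{proof}

\subsection{Blow-up for $\beta>n+1$}

\begin{thm}[Optimality of the exponent]\label{thm:thin}
Let $n\ge3$ and assume \eqref{tail} with $\beta>n+1$. There exist smooth $\bu_0$ of arbitrarily small $C^1$ norm for which the solution of \eqref{EA} with data $(1,\bu_0)$ blows up in finite time.
\end{thm}

\begin{proof}
We expand the flock in two directions, so that the alignment rate on the axis becomes integrable in time. Then we compress it in a third direction.

\step{1}{a radial expansion}
Fix $\eps\in(0,1)$ and $\alpha\in(1,2)$ with $\alpha\le\beta-n$. Flows which depend only on $(x_1,x_2)$ solve \eqref{Lag} in the plane with the marginal kernel $\phi_2$, which is radial, non-increasing and $O(\langle x\rangle^{-2-\alpha})$. Take $\rho_0\equiv1$ and the radial velocity
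\[
U_0(a)=\eps z/\langle z\rangle,\qquad z=a/L,
\]
where $a$ is the initial radius and $L$ is large. Let $r(a,t)$ be the radius at time $t$. From $h_t+\nabla\cdot\bm=0$ and $\dot V=\bm-hV$ we get $\frac d{dt}\int_{B_r}h=-2\pi r\ddot r$, as long as $r>0$. Hence
\begin{equation}\label{virial}
r\dot r=aU_0+\int_0^t\dot r^2\,dt'-\frac1{2\pi}\Big(\int_{B_r}h-\pi a^2\Big).
\end{equation}
We shall prove that, for large $L$,
\begin{equation}\label{rlow}
r\ge\underline r:=a+g(t)U_0(a),\qquad g(t)=\frac t4\big(1+p^{1-\alpha}\big),\qquad p=1+\frac{\eps t}L .
\end{equation}

Put $\tau=\eps g/L$ and $\Lambda=L(1+\tau)\ge Lp/4$. The map $a\mapsto\underline r$ carries the unit density to
\[
\underline\rho=\big(1+\tau\langle z\rangle^{-1}\big)^{-1}\big(1+\tau\langle z\rangle^{-3}\big)^{-1}\le1 .
\]
Direct differentiation gives $|\nabla\underline\rho|\le4/\Lambda$. Moreover $|\nabla^2\underline\rho|\le C\Lambda^{-2}$ on $B_{2\Lambda/3}$, because the radial maps $z\mapsto\underline r/\Lambda$ are smooth and non-degenerate on the unit disc, uniformly in $\tau$. Hence
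\begin{equation}\label{core}
|\phi_2*\underline\rho-\underline\rho|\le C\Lambda^{-\alpha}\qquad\text{on }B_{\Lambda/2}.
\end{equation}
Let $\mathcal V=\int_{B_{\underline r}}(\phi_2*\underline\rho-\underline\rho)$. By symmetry, only pairs of points on opposite sides of $\partial B_{\underline r}$ contribute to it. So
\[
\mathcal V\le2\underline r\int\phi_2(y)|y|\min\{1,4|y|/\Lambda\}\,dy\le C\underline r\Lambda^{1-\alpha}.
\]
Together with \eqref{core} and $\underline r\le\Lambda z$, this yields
\begin{equation}\label{Vup}
\mathcal V\le C\Lambda^{1-\alpha}\underline r\min\{1,\underline r/\Lambda\}\le C\eps^{-1}(Lp)^{1-\alpha}\,\underline rU_0 .
\end{equation}

\step{2}{proof of \eqref{rlow}}
The functions $y_a(t)=(r-a)/U_0(a)$ have second derivatives which are bounded uniformly in $a$ on finite time intervals. They satisfy $y_a(0)=0$ and $\dot y_a(0)=1$, whereas $\dot g\le1/2$. So \eqref{rlow} holds for a short time. Suppose that it holds exactly up to a finite time $t>0$. Then there is a sequence of labels along which $y_a(t)\to g(t)$ and $\limsup\dot y_a(t)\le\dot g(t)$.

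The function $\phi_2*\mathbf 1_{B_r}$ is radially non-increasing. Therefore
\[
\int_{B_r}h\le\int_{B_r}\phi_2*\underline\rho\le\pi a^2+\mathcal V+\pi(r^2-\underline r^2).
\]
Also $\int_0^t\dot r^2\ge(r-a)^2/t$. Along our sequence, \eqref{virial} thus gives
\[
\frac{\mathcal V}{2\pi U_0}\ge(1-\dot g)\,a+\Big(\frac gt-\dot g\Big)gU_0-o(1)\,\underline r\ \ge\ \big(cp^{1-\alpha}-o(1)\big)\underline r .
\]
In the last inequality we used that $gU_0\le a$ if $p\le2$, and that $g/t-\dot g=\frac{\alpha-1}4(p-1)p^{-\alpha}$. For large $L$ this contradicts \eqref{Vup}.

So \eqref{rlow} holds for all time. By \eqref{core},
\[
h(0,t)\le\phi_2*\underline\rho(0)\le(1+\tau)^{-2}+C\Lambda^{-\alpha},\qquad\text{and hence}\qquad\int_0^\infty h(0,t)\,dt<\infty .
\]

\step{3}{a transverse compression}
Add to the initial velocity the field $-\eps x_3\chi(x/\mu)\mathbf e_3$, where $\chi\in C_c^\infty(\R^n)$ equals $1$ near the origin. The total $C^1$ norm is $O(\eps)$. As $\mu\to0$ the perturbation tends to zero uniformly. So, on finite time intervals, the coefficients of \eqref{Feq} at the label $0$ converge to those of the unperturbed flow. For that flow, $R$ vanishes outside its upper left $2\times2$ block. Therefore
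\[
\det\bF(0,t)\to\big(\partial_ar(0,t)\big)^2\Big(1-\eps\int_0^t\exp\Big(-\int_0^{t'}h(0,t'')\,dt''\Big)dt'\Big).
\]
The first factor is at least $1$ by \eqref{rlow}. The second is negative for large $t$. Fixing such a $t$ and then a small $\mu$ completes the proof.
\end{proof}

\end{document}
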